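\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Hi}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Cp}{\mathbf C_p}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Sharp Constants for Carleson Along the Primes]{A Discrete Carleson Theorem Along the Primes with Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of the Carleson operator along the primes,
\[ \Ca_\PP f(x):=\sup_{0\le\lambda\le1}\Big|\sum_{n\in\pm\PP}f(x-n)\log|n|\frac{e^{2\pi i\lambda n}}{n}\Big|.\]
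We show that its norm on $\ell^p(\Z)$ is comparable, uniformly in $1<p<\infty$, to the norm of the classical Carleson operator on $L^p(\RR)$. In particular the norm has exact order $p$ for $p\ge2$, and Hunt's exponential estimate holds along the primes. The upper bound uses the recent exclusion of Landau--Siegel zeros; conversely, it implies that exclusion for odd characters.

The proof combines a power-saving estimate for bilinear sums with a variable modulation, Gallagher's prime number theorem, and a concentration argument based on the variational Carleson theorem.
\end{abstract}
\maketitle

\section{Introduction}
Harmonic analysis along the primes goes back to Bourgain \cite{B0} and Wierdl \cite{W}, who bounded the maximal average over the primes on $\ell^p(\Z)$, $p>1$. Write $\vartheta(n):=\log|n|$ if $|n|$ is prime and $\vartheta(n):=0$ otherwise. Mirek and Trojan \cite{MT} treated the corresponding singular integral,
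\[ \Hi_\PP f(x):=\sum_{n\neq0}f(x-n)\frac{\vartheta(n)}{n},\]
and Mirek asked about its maximally modulated version. With $e(t):=e^{2\pi it}$, set
\[ \Ca_\Lambda f(x):=\sup_{\lambda\in\Lambda}\Big|\sum_{n\ne0}f(x-n)\vartheta(n)\frac{e(\lambda n)}{n}\Big|,\qquad \Ca_\PP:=\Ca_{[0,1]}.\]
The first result is due to Cladek, Henriot, Krause, {\L}aba and Pramanik. It concerns ``pseudo-lacunary'' sets, a class of sets of Minkowski dimension zero.

\begin{theorem}[\cite{CHKLP}]\label{old}
If $\Lambda$ is pseudo-lacunary, then $\Ca_\Lambda$ is bounded on $\ell^p(\Z)$ for $\frac32<p<4$.
\end{theorem}

In July 2026, Fragkos, Krause, Miheisi and Sun removed both restrictions, and obtained variational estimates as well.

\begin{theorem}[\cite{FKMS}]\label{fkms}
$\Ca_\PP$ is bounded on $\ell^p(\Z)$ for each $1<p<\infty$.
\end{theorem}

This theorem does not say how the norm depends on $p$, which is the information that governs the endpoints. On the line, that dependence has been studied since the work of Hunt \cite{H}. Let
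\[ \Ca F(x):=\sup_{\lambda\in\RR}\Big|\mathrm{p.v.}\int F(x-t)\frac{e(\lambda t)}{t}\,dt\Big|,\qquad \Cp:=\|\Ca\|_{L^p\to L^p},\qquad p^*:=\max\{p,p'\}.\]
Comparison with the Hilbert transform gives $\Cp\gtrsim p^*$. Di Plinio and Fragkos \cite{DF} proved that the weak $L^p$ norm and the sparse $(p,1)$ norm of $\Ca$ are $O(p')$ for $1<p\le2$. By the sparse bound and the Hardy--Littlewood maximal theorem,
\begin{equation}\label{classical}
\Cp\approx p\quad(p\ge2),\qquad \Cp\lesssim(p')^2\quad(p\le2).
\end{equation}
Here and below, \emph{implied constants are absolute; they never depend on $p$.}

Along the primes, the known endpoint estimates carry an arithmetic loss even without modulations. Those of Trojan \cite{T} and of Lacey, Mousavi and Rahimi \cite{LMR} for the maximal average involve the square of a logarithm, which \cite{LMR} reduces to a single logarithm under the generalized Riemann hypothesis. Our main result is that, for the Carleson operator on $\ell^p$, passing to the primes costs only a bounded factor.

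\begin{theorem}\label{Main}
For all $1<p<\infty$,
\[ \|\Ca_\PP\|_{\ell^p\to\ell^p}\approx\Cp\qquad\text{and}\qquad\|\Hi_\PP\|_{\ell^p\to\ell^p}\approx p^*.\]
In particular $\|\Ca_\PP\|_{\ell^p\to\ell^p}\approx p$ for $p\ge2$. For $1<p\le2$ one also has
\[ \|\Ca_\PP\|_{\ell^p\to\ell^{p,\infty}}\lesssim p'\log p'.\]
\end{theorem}

Choosing $p$ comparable to $t$, or $p'=\log(1/t)$, gives distributional estimates.

\begin{corollary}
If $|f|\le1_F$ for a finite set $F\subset\Z$, then
\[ |\{\Ca_\PP f>t\}|\lesssim|F|\cdot\begin{cases}e^{-ct},&t\ge1/10,\\ t^{-1}\log(1/t)\log\log(1/t),&0<t<1/10.\end{cases}\]
\end{corollary}

For large $t$ this is Hunt's bound. For small $t$ it exceeds his by the double logarithm, which we have not been able to remove. We also prove nothing new about the classical quantity $\Cp$ as $p\to1$.

The upper bounds in Theorem \ref{Main} use the following result, which at present is available in preprint form.

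\begin{theorem}[OpenAI \cite{OAI}; see also Guo \cite{Guo}]\label{nosiegel}
If $\chi$ is a real primitive character of conductor $r\ge3$, then every zero $\beta\in(0,1)$ of $L(s,\chi)$ satisfies $1-\beta\gtrsim1/\log r$.
\end{theorem}

We will isolate its role by means of the next quantity.

\begin{definition}
For $a\geq 1$, let
\[ Z(a):=\sup\frac{r^{-1/a}}{1-\beta},\]
where $\chi,r,\beta$ range over the characters, conductors and zeros just described, and $\sup\emptyset=0$. Define $Z_{\rm odd}(a)$ in the same way, using only odd characters.
\end{definition}

Siegel's theorem shows that $Z(a)$ is finite, and Theorem \ref{nosiegel} says that $Z(a)\lesssim a$. The following statement does not depend on Theorem \ref{nosiegel}.

\begin{theorem}\label{Zthm}
There is an absolute constant $C$ such that for all $1<p<\infty$,
\[ \Cp+Z_{\rm odd}(p^*)\lesssim\|\Ca_\PP\|_{\ell^p\to\ell^p}\lesssim\Cp+Z(Cp^*).\]
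The same holds for $\Hi_\PP$, with $p^*$ in place of $\Cp$.
\end{theorem}

Taking $p=2\log r$, we see that the bound $\|\Ca_\PP\|_{\ell^p\to\ell^p}\lesssim p$ for $p\geq2$ implies Theorem \ref{nosiegel} for odd characters. So an input of this kind cannot be avoided.

We now outline the proof. We compare the primes with the integers having no prime factor up to $w$, where $w$ is a fixed power of $p^*$. The operator along these sifted integers is controlled by the classical one. The first $O(p^*)$ dyadic scales can be estimated trivially, but at scale $N$ we must gain as soon as $\log N$ is a large multiple of $p^*$. This calls for savings of a power of $N$ on $\ell^2$; savings of powers of $\log N$ are too weak.

To obtain them we linearize the supremum, and split the points $x$ according to whether the frequency $\lambda(x)$ is popular. Unpopular frequencies are handled by an elementary incidence argument for bilinear sums. The popular ones are few, so they give a restricted supremum, as in Theorem \ref{old}. There we can use a Fourier approximation to the primes based on Gallagher's theorem, in the manner of Green \cite{G} and of Grimmelt and Ter\"av\"ainen \cite{GrT}. Finally we lower the sifting level by exploiting the independence of residues modulo different primes. The use of variational estimates to bound entropy in this last step comes from \cite{B1,CHKLP}. The grouping of moduli into blocks with a small common period appears in \cite{FKMS}.

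The paper is organized as follows:

\S2 contains notation and some general lemmas;

\S3 proves two key inequalities, one at a single scale and one for many scales;

\S4 replaces the primes by the sifted integers; and

\S5 deduces Theorems \ref{Main} and \ref{Zthm}.

\section{Preliminaries}
\subsection{Notation}
The letters $c,C$ denote positive absolute constants which may change between occurrences, and $\varpi$ always denotes a prime. We write $\|\theta\|$ for the distance from $\theta$ to $\Z$, $[K]:=\{1,\dots,K\}$, and $\hat f(\xi):=\sum_nf(n)e(-\xi n)$. Operators on $\Z$ are applied to finitely supported functions.

Fix an even smooth $\eta$ with $1_{[-1/2,1/2]}\le\eta\le1_{[-1,1]}$, and put
\[ \psi_j(n):=\frac{\eta(2^{-j}n)-\eta(2^{1-j}n)}{n},\qquad k_T(n):=\frac{1-\eta(n/T)}{n}.\]
These kernels, and $1/n$, are given the value $0$ at $n=0$. Thus $\sum_{j>i}\psi_j=k_{2^i}$, and $k_1(n)=1/n$ on $\Z$.

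Let $\mu,\varphi,\omega$ be the M\"obius function, the totient, and the number of prime factors. Let $c_s$ be the Ramanujan sum and $\rho_s:=\mu(s)c_s/\varphi(s)$. This is multiplicative in $s$, and $\rho_\varpi(n)$ equals $-1$ if $\varpi\mid n$ and $1/(\varpi-1)$ otherwise. For $w\ge2$ set $P_w:=\prod_{\varpi\le w}\varpi$ and $\kappa_w:=P_w/\varphi(P_w)\approx\log w$. The Cram\'er--Granville weight is
\[ \nu_w(n):=\kappa_w1_{(n,P_w)=1}=\prod_{\varpi\le w}(1+\rho_\varpi(n))=\kappa_w\sum_{d\mid P_w}\mu(d)1_{d\mid n}.\]
The upper bound sieve and Rankin's trick give, for all $X\geq 1$,
\begin{equation}\label{sieve}
\sum_{2\le n\le X}\nu_w(n)\lesssim X,\qquad\sum_{s\mid P_w,\ s>X}\frac{2^{\omega(s)}}{\varphi(s)}\lesssim X^{-1/\log w}\log^6w.
\end{equation}
We refer to \cite{D} for the large sieve, Vaughan's identity, Vinogradov's estimate and Siegel's theorem.

\subsection{Transference}
For a kernel $k$ on $\Z$, define
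\[ \Ca[k]f(x):=\sup_{\lambda\in\TT}\Big|\sum_nk(n)e(\lambda n)f(x-n)\Big|,\qquad\|k\|_{(p)}:=\|\Ca[k]\|_{\ell^p\to\ell^p}.\]
The norm $\|k\|_{(p)}$ is at most $\|k\|_{1}$. It is unchanged by translating or reflecting $k$, and by the dilation $k\mapsto k(n/d)1_{d\mid n}$. If $h(n)=\int e(\xi n)\,d\sigma(\xi)$, then pointwise
\begin{equation}\label{wiener}
\Ca[hk]f\le\|\sigma\|_{\rm TV}\,\Ca[k]f.
\end{equation}
In particular, dilates of a fixed smooth cutoff may be inserted at bounded cost.

\begin{lemma}\label{trans}
We have $\|1/n\|_{(p)}\lesssim\Cp$, and $\Ca[1/n]$ has weak $\ell^p$ norm $O(p')$ for $p\le2$. If $P\geq1$ and $|b|\le P/2$ are integers, then
\[ \big\|P\,1_{n\equiv b\ (P),\ n\ne b}/n\big\|_{(p)}\lesssim\Cp.\]
\end{lemma}
\begin{proof}
Let $F:=\sum_nf(n)1_{[n-1/10,n+1/10]}$. Since $\int_{-1/10}^{1/10}e(\lambda y)\,dy\gtrsim1$ for $|\lambda|\le1/2$,
\[ \Ca[1/n]f(x)\lesssim\Ca F(t)+\sum_n\frac{|f(n)|}{(1+|x-n|)^2},\qquad t\in x+[\tfrac13,\tfrac23].\]
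This gives the first two claims. The third follows by translation and dilation, because $P/(b+Pm)=1/m+O(m^{-2})$ for $m\ne0$.
\end{proof}

\subsection{A Single-Scale Estimate}\label{forms}
Let $N$ be a large integer. Given $\lambda:\Z\to\TT$, and $f,g$ bounded by $1$ and supported in $[3N]$, put
\[ \B(W):=\frac1{N^2}\sum_{x,n}g(x)W(n)e(\lambda(x)n)f(x-n),\qquad\alpha:=\frac{\min\{\|f\|_1,\|g\|_1\}}{N}.\]
Let $\Theta$ be the set of values of $\lambda$ on the support of $g$. By the triangle inequality and by Plancherel's theorem,
\begin{equation}\label{basic}
|\B(W)|\le\alpha\|W\|_1/N,\qquad|\B(W)|\lesssim|\Theta|^{1/2}\|\widehat W\|_\infty/N.
\end{equation}

\begin{lemma}\label{interp}
Let $W$ be supported in $[N]$, with $\|W\|_1\lesssim N$ and $\|W\|_\infty\lesssim\log N$. Suppose that $|\B(W)|\le\epsilon_1\alpha+\epsilon_2$ for all $f,g,\lambda$. Then
\[ \|W/N\|_{(p)}\lesssim(\log N)^{1/p^*}\big(\epsilon_1^{1/2}+\epsilon_2^{1/(2p^*)}\big).\]
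\end{lemma}
\begin{proof}
We may assume $0<\epsilon_1,\epsilon_2\le1$. After localizing and linearizing, we have a linear operator $\mathcal T$ on $[3N]$, with normalized measure. It satisfies $\|\mathcal Tf\|_1\lesssim\epsilon_1\|f\|_1+\epsilon_2\|f\|_\infty$, and so does its adjoint. By duality we may therefore take $p\le2$.

Let $\|f\|_p=1$, let $f_1$ be the part of $f$ where $|f|\le\epsilon_2^{-1/2}$, and let $f_2:=f-f_1$. Then $\|\mathcal Tf_1\|_1\lesssim\epsilon_1+\epsilon_2^{1/2}$ and $\|\mathcal Tf_1\|_\infty\lesssim\log N$, so H\"older's inequality handles $f_1$. By Young's inequality,
\[ \|\mathcal Tf_2\|_p\lesssim(\log N)^{1/p'}\|f_2\|_1\le(\log N)^{1/p'}\epsilon_2^{(p-1)/2},\]
and $p-1\ge1/p'$.
\end{proof}

\subsection{Variational Preliminaries}
Write $\V^s(h):=\sup(\sum_i|h(\lambda_{i+1})-h(\lambda_i)|^s)^{1/s}$, the supremum being over finite increasing sequences in $[0,1]$. Let $S_\lambda F(x):=\int_{-\infty}^\lambda\hat F(\xi)e(\xi x)\,d\xi$. We need one case of the theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.2]{OSTTW}:
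\[ \|\V^3(S_\lambda F)\|_{L^2(\RR)}\lesssim\|F\|_{L^2(\RR)}.\]

\begin{lemma}\label{var}
For every $T>0$,
\[ \Big\|\V^{3p^*}\Big(\sum_nk_T(n)e(\lambda n)f(x-n)\Big)\Big\|_{\ell^p_x}\lesssim(p^*)^2\|f\|_p.\]
\end{lemma}
\begin{proof}
By averaging modulations as in \eqref{wiener}, and periodicity in $\lambda$, it suffices to treat the kernel $1/n$. The $\lambda$-derivative of the sum is then $2\pi i(\hat f(\lambda)e(\lambda x)-f(x))$. So its $3$-variation is $\lesssim|f(x)|+\V^3(S_\lambda F(x))$, where $\hat F=\hat f1_{[0,1]}$. We have $S_\lambda F=\phi*S_\lambda F$ for a fixed Schwartz function $\phi$, so the $3$-variation is bounded on $\ell^2$.

Now linearize, and interpolate this bound, with weight $1/p^*$, against the bound for the supremum on $\ell^{p_1}$. The exponent $p_1$ which leads to $\ell^p$ has $p_1^*=2(p^*-1)$. Lemma \ref{trans} and \eqref{classical} finish the proof.
\end{proof}

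\section{Two Key Inequalities}
In the setting of \S\ref{forms}, call $\lambda$ \emph{$D$-spread} if each arc of length $1/N$ contains $\lambda(x)$ for at most $2N/D$ points $x$ in the support of $g$.

\begin{proposition}\label{spread}
Let $\lambda$ be $D$-spread, $2\le D\le N$, and let
\[ W(t)=1_{(N/4,N]}(t)\sum_{mn=t}a_mb_n,\qquad |a_m|,|b_n|\le1\quad(m,n\in[N]).\]
Assume one of the following:
\begin{enumerate}
\item[(I)] $b_n=0$ for $n>N^{1/3}$, and either $a_m=1$ or $a_m=\log m/\log N$;
\item[(II)] $a$ and $b$ both vanish on $[1,N^{1/6}]$.
\end{enumerate}
Then $|\B(W)|\lesssim D^{-c}\log^CN$.
\end{proposition}

The second inequality gives square-root cancellation between different primes, with an exponent that does not deteriorate as $p^*$ grows.

\begin{proposition}\label{multi}
Let $S$ be a set of $m$ primes, each at most $R$, with product $P$. If $T\ge4PR^2$ and $|a_\varpi|\le1$, then
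\[ \Big\|k_T\sum_{\varpi\in S}a_\varpi c_\varpi\Big\|_{(p)}\lesssim(p^*)^C\sqrt{m\log R}.\]
\end{proposition}

\subsection{Tools}
Let $0<\delta\le1/2$. In this section $X\lessapprox Y$ means $X\le\delta^{-C}Y$. We use the following form of Weyl's inequality; see \cite[Lemma 4.5]{GT}.

\begin{lemma}\label{weyl}
Let $H\ge\delta^{-C}$ and $0<\epsilon\le\delta^C$, with $C$ sufficiently large. Suppose that $\|\gamma_2u^2+\gamma_1u+\gamma_0\|\le\epsilon$ for at least $\delta H$ integers $|u|\le H$. Then there is an integer $1\le q\lessapprox1$ with $\|q\gamma_i\|\lessapprox\epsilon/H^i$ for $i=1,2$.
\end{lemma}

From it we derive an incidence lemma.

\begin{lemma}\label{inc}
Let $K\ge\delta^{-C}$ with $C$ sufficiently large, let $0<\epsilon\le1/K$, and let $\theta,\xi_1,\dots,\xi_K\in\TT$. Suppose that $\mathcal G\subset[K]^2$ has at least $\delta K^2$ elements, and that
\[ \|(u-v)(\xi_u-\xi_v)-\theta\|\le\epsilon\qquad\text{for }(u,v)\in\mathcal G.\]
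Then some arc of length $\epsilon/K$ contains $\xi_u$ for $\gtrapprox K$ of the $u$ that occur as first coordinates in $\mathcal G$.
\end{lemma}
\begin{proof}
View $\mathcal G$ as a bipartite graph, and put $F(u,v):=(u-v)(\xi_u-\xi_v)$. Let $H:=\lfloor\delta^{C_0}K\rfloor$ with $C_0$ large, so that $H\epsilon\le\delta^{C_0}$. In Steps 1 and 2 the exponents implicit in $\lessapprox$ do not depend on $C_0$. This justifies the two uses of Lemma \ref{weyl}.

\emph{Step 1: $\xi$ is nearly linear on a dense set.} Restrict $u$ to an interval of length $H$ which carries $\gtrapprox HK$ edges. There are $\gtrapprox K$ vertices $v$ with $\gtrapprox H$ neighbours. Each of these has $\gtrapprox H$ pairs of consecutive neighbours at distance $\lessapprox1$. Hence there are $u_0$ and $1\le s\lessapprox1$ such that $\gtrapprox K$ of these $v$ are adjacent to both $u_0$ and $u_0+s$. Keep only those $v$; there remain $\gtrapprox HK$ edges.

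Translate the indices, and subtract a constant from $\xi$, so that $u_0=0$ and $\xi_0=0$. Put $\gamma:=\xi_s$. We have the identity
\[ s\big(F(u,v)-F(0,v)\big)-u\big(F(s,v)-F(0,v)\big)=su(\xi_u-\gamma)-v(s\xi_u-u\gamma),\]
whose left side has norm $\lessapprox H\epsilon$ on each remaining edge. There are $\gtrapprox H$ vertices $u$ with $\gtrapprox K$ neighbours. For each of them, Lemma \ref{weyl} in the variable $v$ gives $q\lessapprox1$ with
\begin{equation}\label{lin}
\|q(s\xi_u-u\gamma)\|\lessapprox H\epsilon/K.
\end{equation}
Keep only those of these $u$ which share the most common value of $q$. Again $\gtrapprox HK$ edges remain.

\emph{Step 2: the coefficients are nearly rational.} By \eqref{lin}, on the remaining edges
\[ \|(u-v)(q\gamma u-qs\xi_v)-qs\theta\|\lessapprox H\epsilon.\]
Apply Lemma \ref{weyl} in $u$, for each $v$ with $\gtrapprox H$ neighbours, and pigeonhole the denominator. We obtain one $q'\lessapprox1$ such that, on $\gtrapprox HK$ edges,
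\begin{equation}\label{rat}
\|qq'\gamma\|\lessapprox\epsilon/H,\qquad\|qq'(\gamma v+s\xi_v)\|\lessapprox\epsilon.
\end{equation}

\emph{Step 3: passing to the line.} From now on exponents may depend on $C_0$. Put $l:=qq's$. By \eqref{lin} and \eqref{rat}, on $\gtrapprox K^2$ edges the points $l\xi_u,l\xi_v$ have real representatives $t_u,t_v$ of size $\lessapprox\epsilon$. The real number $(u-v)(t_u-t_v)$ has size $\lessapprox1$ and lies within $l\epsilon$ of $l\theta+\Z$. So there is $\theta'\in\RR$ with
\[ (u-v)(t_u-t_v)=\theta'+O(l\epsilon)\]
on $\gtrapprox K^2$ edges. By Cauchy--Schwarz, some $u'$ shares $\gtrapprox K$ neighbours with each of $\gtrapprox K$ vertices $u$. For a shared neighbour $v$, eliminating $t_v$ gives
\[ (u-v)(u'-v)(t_u-t_{u'})=(u'-u)\theta'+O(lK\epsilon).\]
The values of a monic quadratic at $\gtrapprox K$ integers have diameter $\gtrapprox K^2$. Therefore $|t_u-t_{u'}|\lessapprox\epsilon/K$. The corresponding $\xi_u$ lie in $\lessapprox1$ arcs of length $\epsilon/K$, and one of these arcs will do.
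\end{proof}

\subsection{The Proof of Proposition \ref{spread}}
Split dyadically into ranges $M\le m<2M$ and $K\le n<2K$, with $MK\approx N$. We may assume $K\le M$: this is automatic in case (I), and case (II) is symmetric. Remove $1_{(N/4,N]}$ by Fourier inversion. This costs $O(\log N)$ and adds a constant to $\lambda$, which remains spread. Let $W$ now denote one of the resulting pieces. We will show that
\begin{equation}\label{two}
|\B(W)|\lesssim(D^{-c}+K^{-c})\log^CN,
\end{equation}
and that $|\B(W)|\lesssim KD^{-1/2}\log N$ in case (I). The first bound suffices in case (II), and in case (I) when $K>D^{1/4}$. The second covers what is left.

Let $E$ be the support of $g$. By the large sieve, $\sum_{x\in E}|\hat f(\lambda(x)+\xi)|^2\lesssim N^3/D$ for every $\xi$. Fourier inversion and Cauchy--Schwarz then give $|\B(W)|\lesssim D^{-1/2}\|\widehat W\|_{L^1(\TT)}$. In case (I), partial summation gives $\|\widehat W\|_{L^1}\lesssim K\log N$, which proves the second bound.

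For \eqref{two}, let $\delta:=\min\{|\B(W)|,1/2\}$. We may assume $K\ge\delta^{-C}$ with $C$ large. Substitute $y=x-mn$, apply Cauchy--Schwarz in $(y,n)$, and expand the square with variables $m$ and $m+d$. Returning to the variable $x=y+mn$, we get
\[ \delta^2\lesssim\frac K{N^3}\sum_{|d|<M}\ \sum_{K\le n<2K}\ \sum_{x:\ x,x+dn\in E}\big|\Sigma_d\big(n(\lambda(x+dn)-\lambda(x))\big)\big|,\]
where $\Sigma_d(\theta):=\sum_ma_{m+d}\overline{a_m}e(m\theta)$. The term $d=0$ is negligible. By the large sieve, the set where $|\Sigma_d|\gtrsim\delta^2M$ is covered by $O(\delta^{-4})$ arcs of length $1/(3M)$. Hence there are $\theta_d\in\TT$ such that $\gtrapprox NMK$ of the triples $(x,d,n)$ in the sum satisfy $d\ne0$ and
\[ \|n(\lambda(x+dn)-\lambda(x))-\theta_d\|\le1/(3M).\]
Call these triples good.

For each $(z,d)$, let $\mathcal G_{z,d}\subset[3K]^2$ consist of the pairs $(v+n,v)$ such that $v\in[K]$ and $(z+dv,d,n)$ is good. It is empty unless $|z|\lesssim N$, and $\sum_{z,d}|\mathcal G_{z,d}|\gtrapprox NMK^2$. So $|\mathcal G_{z,d}|\gtrapprox K^2$ for $\gtrapprox NM$ pairs $(z,d)$. For each of these, apply Lemma \ref{inc} with $\xi_u=\lambda(z+du)$. It gives $\gtrapprox K^2$ pairs $u\ne u'$ with $z+du,z+du'\in E$ and $\|\xi_u-\xi_{u'}\|\le C/N$. Put
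\[ \mathcal P(t):=|\{x:\ x,x+t\in E,\ \|\lambda(x+t)-\lambda(x)\|\le C/N\}|.\]
Each triple $(z+du,d,u'-u)$ arises at most $3K$ times, so $\sum_{d,h\ne0}\mathcal P(dh)\gtrapprox N^2$.

On the other hand, $\mathcal P\le3N$, $\mathcal P$ is supported in $|t|<3N$, and $\sum_t\mathcal P(t)\lesssim N^2/D$ because $\lambda$ is spread. Cauchy--Schwarz and the second moment of the divisor function give
\[ \sum_{d,h\ne0}\mathcal P(dh)\lesssim N^2D^{-1/2}\log^{3/2}N.\]
Comparing the two bounds proves \eqref{two}. \qed

\subsection{The Proof of Proposition \ref{multi}}
Let $W:=\sum_{\varpi\in S}a_\varpi c_\varpi$, so $|W|\le R^2$. For $0\le u<P$, the kernels $k_T(\cdot+u)W$ and $k_TW$ differ by $O(PR^2/T)=O(1)$ in $\ell^1$. By translation invariance, it therefore suffices to bound
\begin{equation}\label{avg}
\Big(\sum_x\E_{u\in\Z/P}\,\big(\Ca[k_TW(\cdot-u)]f(x)\big)^p\Big)^{1/p}.
\end{equation}
Fix $x$, and set
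\[ F_\lambda(u):=P\sum_{n\equiv u\ (P)}k_T(n)e(\lambda n)f(x-n),\quad F^*:=\sup_\lambda|F_\lambda|,\quad h(\lambda):=\E_uF_\lambda(u).\]
Let $\E_\varpi$ be conditional expectation given $u\bmod\varpi$. The maximal function in \eqref{avg} equals $\sup_\lambda|\sum_\varpi a_\varpi X_{\varpi,\lambda}(u)|$, where
\[ X_{\varpi,\lambda}(u):=\E_\varpi F_\lambda(u)-h(\lambda)=\sum_{b=1}^{\varpi-1}e(-bu/\varpi)\,h(\lambda+b/\varpi).\]

Let $V:=\V^{3p^*}(h)$. A greedy selection cuts $\TT$ into $R^{O(p^*)}$ arcs on which $h$ oscillates by at most $2V/R^2$. Take the common refinement of the translates of this partition by the fractions $-b/\varpi$, of which there are at most $R^2$. Choose a point in each resulting arc. With an error of at most $2V$, uniformly in $u$, we may restrict $\lambda$ to this set $\mathcal N$ of $R^{O(p^*)}$ points.

By the Chinese remainder theorem, the vectors $(X_{\varpi,\lambda})_{\lambda\in\mathcal N}$, $\varpi\in S$, are independent. They also have mean zero. Symmetrize, and apply Khintchine's inequality with exponent $p+\log|\mathcal N|$. This gives
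\[ \Big\|\max_{\lambda\in\mathcal N}\Big|\sum_\varpi a_\varpi X_{\varpi,\lambda}\Big|\Big\|_{L^p_u}\lesssim\sqrt{p^*\log R}\,\sqrt m\,\big\|\max_\varpi\E_\varpi F^*\big\|_{L^p_u}.\]
We can write $\E_\varpi=\E_{\le\varpi}\E_{\ge\varpi}$, where the two factors condition on the residues modulo the primes of $S$ in the indicated ranges. Two applications of Doob's inequality bound the last norm by $(p')^2\|F^*\|_{L^p_u}$.

Now take $\ell^p$ norms in $x$. Lemma \ref{trans} and \eqref{wiener} bound that of $\|F^*\|_{L^p_u}$ by $O(\Cp\|f\|_p)$, and Lemma \ref{var} controls that of $V$. The result follows from \eqref{classical}. \qed

\section{Reduction to the Sifted Integers}
The goal of this section is the following approximation.

\begin{proposition}\label{approx}
There is an absolute constant $B\geq1$ such that, if $w$ is the least power of two with $w\ge(p^*)^B$, then
\[ \big\|(\vartheta(n)-\nu_w(n))/n\big\|_{(p)}\lesssim p^*+Z(Cp^*).\]
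\end{proposition}

\subsection{Number-Theoretic Tools}
We use Gallagher's prime number theorem \cite{Ga} in the form given by Montgomery and Vaughan \cite[Lemma 4.3]{MV}. Sums over $\chi$ run over primitive characters, including the trivial one, and $r$ is the conductor of $\chi$.

\begin{lemma}\label{gal}
If $\exp(\sqrt{\log N})\le Y\le N^c$, then
\[ \sum_{\chi:\ r\le Y}\max_J\frac1{|J|+N/Y}\Big|\sum_{n\in J}\big(\chi(n)\vartheta(n)-\delta_\chi(n)\big)\Big|\lesssim\exp\Big(-c\frac{\log N}{\log Y}\Big),\]
where $J$ runs over subintervals of $[N]$. Here $\delta_\chi=1$ for the trivial character. For at most one real character, with a real zero $\beta\in(0,1)$, we have $\delta_\chi(n)=-n^{\beta-1}$. For all other characters $\delta_\chi=0$.
\end{lemma}

The next lemma will dispose of denominators with a large prime factor. We keep the notation of \S\ref{forms}, and put $c_1:=10^{-3}$.

\begin{lemma}\label{tail}
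Let $|\Theta|,d,R\le N^{c_1}$ with $R\ge2$, and let $S\subset(R,2R]$ be a set of primes not dividing $d$. Let $b$ be supported in $[2N]$, with $|b|\le1$ and $|b(n+1)-b(n)|\le N^{-3/4}$. Then for every residue $a$,
\[ \Big|\B\Big(d\,1_{n\equiv a\ (d)}\,b\sum_{\varpi\in S}\rho_\varpi\Big)\Big|\lesssim(\alpha R^{-1/4}+N^{-c_1})\log^2N.\]
\end{lemma}
\begin{proof}
Restrict $g$ to a class $x_0\bmod d$ and $f$ to the class $x_0-a$. Put $\alpha_f:=d\|f\|_1/N$, $\alpha_g:=d\|g\|_1/N$, and
\[ \mathcal M(x):=\max_{\lambda\in\Theta}\Big|\frac dN\sum_y\sum_{\varpi\in S}b(x-y)\rho_\varpi(x-y)e(-\lambda y)f(y)\Big|.\]
On averaging over $x_0$, it suffices to show that
\begin{equation}\label{goal}
\frac dN\sum_x|g(x)|\mathcal M(x)\lesssim(\min\{\alpha_f,\alpha_g\}R^{-1/4}+N^{-c_1})\log^2N.
\end{equation}
Since $\sum_{\varpi\in S}|\rho_\varpi|\lesssim\log N$ on $[2N]$, the left side is $O(\alpha_f\alpha_g\log N)$. So we may assume $\alpha_f,\alpha_g\ge N^{-c_1}$.

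Cover the class $x_0$ in $[3N]$ by disjoint blocks $\{x+du:u\in[U]\}$, where $U:=\lfloor N^{1/2}\rfloor$. On one block,
\[ \mathcal M(x+du)=\max_{\lambda\in\Theta}\Big|\sum_{\varpi\in S}X_{\varpi,\lambda}(u)\Big|+O(N^{-1/5}),\]
where
\[ X_{\varpi,\lambda}(u):=\frac dN\sum_yb(x-y)\rho_\varpi(x+du-y)e(-\lambda y)f(y).\]
This function has period $\varpi$ and mean zero. It is bounded by
\[ Y_\varpi(u):=\frac dN\sum_y|\rho_\varpi(x+du-y)f(y)|\lesssim\frac1R.\]
Let $\E$ denote the mean over a full period. Separating the terms $y=y'$, we find
\[ \sum_\varpi\E Y_\varpi^2\lesssim\frac{d^2}{N^2}\sum_{y,y'}|f(y)f(y')|\sum_\varpi\Big(\frac{1_{\varpi\mid y-y'}}\varpi+\frac1{\varpi^2}\Big)\lesssim\frac{\alpha_f^2\log N}R+\frac{\alpha_fd}N,\]
and the first term on the right dominates.

Take any $\sigma>0$ with $\sum_\varpi\E Y_\varpi^2\le\sigma^2$. Let $X'_{\varpi,\lambda}$ be $X_{\varpi,\lambda}1_{Y_\varpi\le\sigma}$ minus its mean. Then $|X'_{\varpi,\lambda}|\le2\sigma$, and
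\begin{equation}\label{trunc}
\frac1U\sum_{u\in[U]}\sum_\varpi\max_\lambda|X_{\varpi,\lambda}-X'_{\varpi,\lambda}|(u)\lesssim\sigma^{-1}\sum_\varpi\E Y_\varpi^2\le\sigma.
\end{equation}
Let $k$ be the largest integer with $(2R)^{4k}\le U$. Then $k\le\log N$ and $N^{c_1/(2k)}\le R^{1/100}$. Over a full period the $X'_{\varpi,\lambda}$ are independent, so Bernstein's inequality gives $\E|\sum_\varpi X'_{\varpi,\lambda}|^{2k}\le(Ck\sigma)^{2k}$. The expansion of this power has at most $(2R)^{2k}$ terms. Each has size at most $(2\sigma)^{2k}$ and period at most $(2R)^{2k}$. So the same bound holds for the mean over $[U]$. Summing over $\lambda$, we obtain, in normalized norm,
\begin{equation}\label{moment}
\Big\|\max_{\lambda\in\Theta}\Big|\sum_\varpi X'_{\varpi,\lambda}\Big|\Big\|_{L^{2k}([U])}\lesssim R^{1/100}\sigma\log N.
\end{equation}

First choose $\sigma=C\alpha_f(\log N/R)^{1/2}$. Then \eqref{trunc} and \eqref{moment} give \eqref{goal} with $\alpha_f$ in place of the minimum. Next choose $\sigma=CR^{-1/2}$, so that $X'=X$. Then \eqref{moment} and H\"older's inequality give \eqref{goal} with $\alpha_g$, because $\alpha_g^{1-1/(2k)}\le\alpha_gR^{1/100}$.
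\end{proof}

\subsection{Approximation at One Scale}
\begin{proposition}\label{single}
Let $N$ be large, let $\log^{60}N\le w\le\exp(\log^{1/4}N)$, and let $2\le D\le N^c$ be an integer. Then for all $f,g,\lambda$,
\[ \big|\B\big((\vartheta-\nu_w)1_{(N/4,N]}\big)\big|\lesssim\epsilon\alpha+D^{-c}\log^CN,\]
where
\[ \epsilon:=\log^{-10}N+\exp\Big(-c\frac{\log N}{\log D}\Big)+\sup_{r\le D^{10}}N^{\beta-1}.\]
The supremum is over zeros $\beta\in(0,1)$ belonging to real primitive characters of conductor $r\le D^{10}$.
\end{proposition}
\begin{proof}
At a cost of $O(1/D)$, round $\lambda$ to a multiple of $1/(ND)$. Cut $\TT$ into $N$ equal half-open arcs. Call an arc popular if it contains $\lambda(x)$ for more than $N/D$ points $x\in[3N]$. Splitting $g$ according to whether $\lambda(x)$ lies in a popular arc, we reduce to two cases: either $\lambda$ is $D$-spread, or $|\Theta|\le3D^2$.

\emph{The spread case.} We bound the contributions of $\vartheta$ and $\nu_w$ separately. By the first bound in \eqref{basic}, we may replace $\vartheta$ by the von Mangoldt function. Vaughan's identity, with both parameters $N^{1/6}$, writes this as three sums covered by Proposition \ref{spread}, each multiplied by $O(\log N)$. In the expansion $\nu_w=\kappa_w\sum_{d\mid P_w}\mu(d)1_{d\mid n}$, the terms $d\le N^{1/3}$ fall under case (I). By \eqref{sieve}, the other terms have norm $O(N\log^{-10}N)$ in $\ell^1([N])$.

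\emph{The case $|\Theta|\le3D^2$.} By \eqref{basic}, we may discard any weight $W$ with
\[ \|W\|_1\lesssim\epsilon N\qquad\text{or}\qquad\|\widehat W\|_\infty\lesssim ND^{-2}\log^4N.\]
Put $Q:=\max\{D^{20},\exp(\sqrt{\log N})\}$, $H:=\lfloor N/Q^2\rfloor$, $\Phi:=H^{-1}1_{[H]}$, and
\[ \vartheta_N:=\vartheta1_{(N/4,N]},\qquad\vartheta^\sharp:=\vartheta_N*\Big(\Phi\sum_{q\le Q}c_q\Big).\]
The multiplier of this convolution is $\sum_{a/q}\widehat\Phi(\xi-a/q)$, summed over reduced fractions with $q\le Q$. The fractions other than the nearest one contribute $O(Q^4/H)$. So the multiplier is bounded, and it equals $1+O(1/Q)$ within $Q/N$ of a fraction. For all other $\xi$, Dirichlet's theorem and Vinogradov's estimate give $|\widehat{\vartheta_N}(\xi)|\lesssim NQ^{-1/2}\log^4N$. We may therefore replace $\vartheta_N$ by $\vartheta^\sharp$.

For $(m,q)=1$ one has
\[ c_q(n-m)=\sum_{\substack{rs=q\\(r,s)=1}}\frac r{\varphi(r)}\rho_s(n)\sum_{\chi\text{ of conductor }r}\chi(m)\overline\chi(n).\]
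Indeed both sides are multiplicative in $q$, and at prime powers this follows from orthogonality of characters. Hence $\vartheta^\sharp=\sum_{\chi:\,r\le Q}b_\chi F_\chi$, where
\[ b_\chi:=(\chi\vartheta_N)*\Phi,\qquad F_\chi:=\frac r{\varphi(r)}\overline\chi\sum_{s\le Q/r,\ (s,r)=1}\rho_s.\]
Each $b_\chi$ is supported in $[2N]$. Let $b_0:=1_{(N/4,N]}*\Phi$. Lemma \ref{gal} with $Y=Q^2$ gives
\begin{equation}\label{bchi}
\sum_{\chi:\ r\le Q}\|b_\chi\|_\infty\lesssim1,\qquad\sum_{\chi:\ r\le D^{10}}\|b_\chi-1_{r=1}b_0\|_\infty\lesssim\epsilon.
\end{equation}
We divide the terms into three groups.

First suppose $r>D^{10}$. By the evaluation of Gauss sums, $F_\chi$ is a combination of the exponentials $e(an/q)$, $q\le Q$, with coefficients of size at most $\sqrt r/\varphi(r)\lesssim D^{-3}$. Also $|\widehat{b_\chi}(\xi)|\lesssim\min\{N\|b_\chi\|_\infty,Q^2/\|\xi\|\}$. Thus
\[ \|\widehat{b_\chi F_\chi}\|_\infty\lesssim D^{-3}N\|b_\chi\|_\infty+Q^6.\]
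There are at most $Q^2$ characters, so by \eqref{bchi} these terms may be discarded.

Next take the terms with $r\le D^{10}$ and $s\mid P_w$. Here $Q/r\ge Q^{1/2}$, and $\sum_{n\in[2N]}|\rho_s(n)|\le2N2^{\omega(s)}/\varphi(s)$. By \eqref{sieve} and \eqref{bchi}, dropping the condition $s\le Q/r$ makes a total $\ell^1$ error of $O(N\log^{-10}N)$. We are left with $\sum_\chi b_\chi G_\chi$, where
\[ G_\chi:=\frac r{\varphi(r)}\overline\chi\prod_{\varpi\le w,\ \varpi\nmid r}(1+\rho_\varpi).\]
For the trivial character $G_\chi=\nu_w$. In general $|G_\chi|\lesssim\nu_w$, since $\omega(r)\le w$. By \eqref{sieve} and \eqref{bchi}, the sum is within $O(\epsilon N)$ of $b_0\nu_w$ in $\ell^1$. This in turn is within $O(H\log w)$ of $\nu_w1_{(N/4,N]}$, which is the main term.

It remains to treat $r\le D^{10}$ and squarefree $s=s'\varpi$ whose largest prime factor $\varpi$ exceeds $w$. Fix $\chi$, $s'$ and a dyadic range for $\varpi$. The function $\frac r{\varphi(r)}\overline\chi\rho_{s'}$ has period $d=rs'$. It is a combination of the functions $d\,1_{n\equiv a\ (d)}$, with coefficients whose absolute values sum to $2^{\omega(s')}/s'$. Apply Lemma \ref{tail} with $b=b_\chi/(\|b_\chi\|_\infty+Q^{-2})$, whose increments are $O(Q^2\log N/H)$. Now sum, using \eqref{bchi} and $\sum_{s'\le Q}2^{\omega(s')}/s'\lesssim\log^2N$. The total contribution is
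\[ \lesssim(\alpha w^{-1/4}+N^{-c_1})\log^5N,\]
which is acceptable.
\end{proof}

\subsection{Summing the Scales}
\begin{proof}[Proof of Proposition \ref{approx}]
Let $w_j$ be the least power of two with $w_j\ge\max\{w,j^{60}\}$. With $R$ running over powers of two, and $T(R):=2^{\lfloor R^{1/60}\rfloor}$, we have
\begin{equation}\label{split}
\frac{\vartheta-\nu_w}n=\sum_{j\ge1}\psi_j(\vartheta-\nu_{w_j})+\sum_{R\ge w}k_{T(R)}(\nu_{2R}-\nu_R).
\end{equation}

We begin with the second sum. Write $T=T(R)$, and expand
\[ \nu_{2R}-\nu_R=\sum_{R<\varpi\le2R}\rho_\varpi\nu_{\varpi-1}=-\sum_{d\mid P_{2R}}\mu(d)1_{d\mid n}\sum_{\substack{R<\varpi\le2R\\ d\mid P_{\varpi-1}}}\frac{\kappa_{\varpi-1}}{\varpi-1}c_\varpi.\]
The inner coefficients are $O(\log R/R)$. Since $\varpi\nmid d$, we have $(k_Tc_\varpi)(dn)=d^{-1}(k_{T/d}c_\varpi)(n)$.

If $d\le\sqrt T$, split the primes into $O(R/m)$ groups of at most $m:=\lfloor R^{1/120}\rfloor$ elements. For large $R$ we have $4(2R)^{m+2}\le\sqrt T$, so Proposition \ref{multi} applies to each group. If $d>\sqrt T$, we use only the bound $\|k_{T/d}c_\varpi\|_{(p)}\lesssim\Cp$, which follows from Lemma \ref{trans} and \eqref{wiener}. Summing over $d$ with the help of \eqref{sieve},
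\[ \|k_T(\nu_{2R}-\nu_R)\|_{(p)}\lesssim(p^*)^C\big(m^{-1/2}+T^{-1/(2\log2R)}\big)\log^CR\lesssim(p^*)^CR^{-1/300}.\]
Fix $B$ large enough that the sum over $R\ge w$ is $O(1)$.

For the first sum in \eqref{split}, set
\[ j_0:=C_2\big(p^*+Z(20C_1p^*)\big),\]
where $C_1$ is large and $C_2$ is larger still. By \eqref{sieve} and Chebyshev's bound, the terms $j\le j_0$ have total $\ell^1$ norm $O(j_0)$.

Let $j=tj_0$ with $t>1$, and take $N=2^j$ and $D=\lceil(2t)^{C_1p^*}\rceil$. If $C_2$ is large, then $N,w_j,D$ satisfy the hypotheses of Proposition \ref{single}. Moreover $j/\log D\gtrsim\sqrt t$. For $r\le D^{10}$, the definition of $Z$ gives
\[ j(1-\beta)\ge t\,r^{-1/(20C_1p^*)}\gtrsim\sqrt t.\]
Apply Proposition \ref{single} and Lemma \ref{interp}, insert the smooth factor $N\psi_j$ by \eqref{wiener}, and treat negative $n$ by reflection. If $C_1$ is large, we obtain
\[ \|\psi_j(\vartheta-\nu_{w_j})\|_{(p)}\lesssim j^{-4}+j^{C/p^*}\big(e^{-c\sqrt t}+D^{-c/p^*}\big)\lesssim j^{-4}+j_0^{C/p^*}t^{-2}.\]
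So the first sum in \eqref{split} has norm $O(j_0^{1+C/p^*})$.

Finally $(p^*)^{C/p^*}\lesssim1$, and Siegel's theorem gives $(1-\beta)^{-C}\lesssim r^{1/(40C_1)}$. Hence $j_0^{1+C/p^*}\lesssim p^*+Z(40C_1p^*)$.
\end{proof}

\section{Completing the Proof}
It remains to bound the operator along the sifted integers, and to prove the lower bounds. Let $w$ be as in Proposition \ref{approx}, and put $z:=p^*$, $P:=P_z\le4^z$ and $P':=P_w/P$. Then
\begin{equation}\label{wz}
\frac{\nu_w(n)}n=\frac{\kappa_w}{\kappa_z}\sum_{d\mid P'}\frac{\mu(d)}d\,1_{d\mid n}\,\frac{\nu_z(n/d)}{n/d}.
\end{equation}
Since $\log w\approx\log z$, Mertens' estimates give
\begin{equation}\label{mertens}
\frac{\kappa_w}{\kappa_z}\lesssim1,\qquad\sum_{d\mid P'}\frac1d\lesssim1,\qquad\sum_{d\mid P'}\frac{\log2d}d\lesssim\log p^*.
\end{equation}

\begin{lemma}\label{strong}
We have $\|\nu_w(n)/n\|_{(p)}\lesssim\Cp$. Convolution with $\nu_w(n)/n$ has norm $O(p^*)$ on $\ell^p$.
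\end{lemma}
\begin{proof}
By \eqref{wz}, \eqref{mertens} and dilation invariance, we may replace $w$ by $z$. The weight $\nu_z$ is the average of the functions $P1_{n\equiv b\ (P)}$ over reduced residues $b\in(-P/2,P/2]$. By \eqref{sieve}, the points $n=b$ together contribute $O(\log P)=O(p^*)$ in $\ell^1$. Lemma \ref{trans} handles the rest, and $p^*\lesssim\Cp$. Without modulations, the same argument leads to the discrete Hilbert transform, whose norm is $O(p^*)$.
\end{proof}

\begin{lemma}\label{weak}
For $1<p\le2$, the operator $\Ca[\nu_w(n)/n]$ has weak $\ell^p$ norm $O(p'\log p')$.
\end{lemma}
\begin{proof}
We first show that $\Ca[\nu_z(n)/n]$ has weak norm $O(p')$. At an $\ell^1$ cost of $O(p')$, replace $1/n$ by $k_T$ with $T=4P$. Put $f_a:=\nu_z(a-\cdot)f$ and $\phi(n):=T/(T+|n|)^2$. For $x\equiv a\pmod P$ and $0\le u<P$,
\[ \Ca[\nu_zk_T]f(x)=\Ca[k_T]f_a(x)\lesssim\Ca[k_T]f_a(x+u)+\phi*|f_a|(x+u).\]
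By Lemma \ref{trans} and \eqref{wiener}, the left side exceeds $t$ at no more than $P^{-1}(Cp'/t)^p\|f_a\|_p^p$ points of this class. The claim follows on summing over $a$, because
\[ P^{-1}\sum_{a\bmod P}\|f_a\|_p^p=\kappa_z^{p-1}\|f\|_p^p\lesssim\|f\|_p^p.\]

By \eqref{wz}, it remains to bound $\sum_{d\mid P'}h_d/d$ when $h_d\ge0$ and $\|h_d\|_{p,\infty}\le1$. We use the usual argument for adding weak-type estimates, splitting $h_d$ at the heights $t$ and $dt$. By \eqref{mertens}, the low parts contribute $O(t)$ pointwise, and the high parts are supported on $O(t^{-p})$ points in total. The middle part of $h_d$ has $\ell^1$ norm $O(t^{1-p}\log2d)$. So the sum exceeds $Ct$ at $O(t^{-p}\log p')$ points.
\end{proof}

\begin{lemma}\label{lower}
We have $\|\Ca_\PP\|_{\ell^p\to\ell^p}\ge\Cp$ and $\|\Hi_\PP\|_{\ell^p\to\ell^p}\gtrsim p^*+Z_{\rm odd}(p^*)$.
\end{lemma}
\begin{proof}
Let $F\in C_c^\infty(\RR)$ and $f_X(n):=F(n/X)$. Pair $n$ with $-n$ and use the prime number theorem. For all real $x$ and $\lambda$, as $X\to\infty$,
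\[ \sum_{n\ne0}f_X(\lfloor Xx\rfloor-n)\vartheta(n)\frac{e(\lambda n/X)}n\longrightarrow\mathrm{p.v.}\int F(x-t)\frac{e(\lambda t)}t\,dt.\]
Fatou's lemma gives the first claim. Taking $\lambda=0$ shows that $A:=\|\Hi_\PP\|_{\ell^p\to\ell^p}\gtrsim p^*$.

By duality we may now assume $p\le2$. The Fej\'er weight $(1-|n|/X)_+$ is an average of characters. So convolution with $(1-|n|/X)_+\vartheta(n)/n$ has norm at most $A$. Let $k$ be the periodization of this kernel modulo $r$. Testing on long progressions of difference $r$ gives $\|k\|_{\ell^p(\Z/r)}\le A$. By H\"older's inequality,
\[ \Big|\sum_{a\bmod r}k(a)\chi(a)\Big|\le r^{1/p^*}A.\]
Let $\chi$ be odd, real and primitive of conductor $r$. As $X\to\infty$, the sum tends to
\[ 2\sum_\varpi\frac{\chi(\varpi)\log\varpi}\varpi=-2\frac{L'}L(1,\chi)+O(1).\]
If $\beta\in(0,1)$ is a zero, the partial fraction expansion \cite[Chapter 14]{D} gives $\frac{L'}L(1,\chi)\ge(1-\beta)^{-1}-O(\log r)$. Consequently
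\[ \frac{r^{-1/p^*}}{1-\beta}\lesssim A+r^{-1/p^*}\log r\lesssim A+p^*\lesssim A.\qedhere\]
\end{proof}

Proposition \ref{approx} and Lemma \ref{strong} give the upper bounds in Theorem \ref{Zthm}. Lemma \ref{lower} gives the lower bounds, since $|\Hi_\PP f|\le\Ca_\PP f$.

By Theorem \ref{nosiegel}, $Z(Cp^*)\lesssim p^*\lesssim\Cp$, so both norm equivalences in Theorem \ref{Main} follow. Its weak-type bound follows in the same way from Proposition \ref{approx} and Lemma \ref{weak}. \qed

\end{document}
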